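\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\X}{\boldsymbol{x}}
\newcommand{\Xh}{\widehat{\boldsymbol{x}}}
\newcommand{\Y}{\boldsymbol{y}}
\newcommand{\Z}{\boldsymbol{z}}
\newcommand{\p}{\boldsymbol{p}}
\newcommand{\fh}{\hat f}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\Pt}{\widetilde\Pi}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{contribution}{Contribution}
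\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp Limit Theory for the Gradient Lines of a Density Estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the gradient ascent line of a kernel density estimator with bandwidth $h$ in dimension $d\ge2$. Over a finite time horizon, and once the bias is negligible, we show that the Gaussian limit of Arias-Castro and Qiao holds if and only if $nh^{d+3}\to\infty$. Over the infinite horizon, we obtain a different Gaussian limit, which holds if and only if $nh^{d+4}\to\infty$. We derive a confidence region for the entire line, and we prove that the estimator attains the minimax rate on both horizons.
\end{abstract}

\section{Introduction}

The gradient ascent line of a density $f$ on $\R^d$ issued from a point $x_0$ is the solution to
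\begin{equation}\label{ode}
\X'(t)=\nabla f(\X(t)),\qquad \X(0)=x_0 .
\end{equation}
These curves underlie the notion of clustering of Fukunaga and Hostetler \cite{FH}, in which points are grouped according to the mode at which their lines end. From an iid sample $X_1,\dots,X_n$, one estimates $\X$ by the solution to
\begin{equation}\label{odehat}
\Xh'(t)=\nabla\fh(\Xh(t)),\qquad \Xh(0)=x_0,\qquad\text{where }\ \fh(x)=\frac1n\sum_{i=1}^nK_h(x-X_i)
\end{equation}
and $K_h=h^{-d}K(\cdot/h)$. Consistency is established in \cite{AMP,AQ25}.

The reference result on the distribution of $\Xh$ is due to Arias-Castro and Qiao \cite[Th~3.1]{AQ}. Suppose $f$ has $m_0\ge3$ bounded derivatives and $K$ kills $k_0$ moments. They show that, on each finite interval $[0,T]$, the process $\sqrt{nh^{d+1}}(\Xh-\X)$ converges weakly to a Gaussian process $U$, provided
\begin{equation}\label{AQcond}
nh^{d+4}/\log n\to\infty\qquad\text{and}\qquad nh^{d+1+2[(m_0-1)\wedge(k_0+1)]}\to0 .
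\end{equation}
The first condition makes $\nabla^2\fh$ uniformly consistent, which their linearization requires. They leave open the limit law of $\sup_{t\ge0}\|\Xh(t)-\X(t)\|$, the construction of a confidence region for the whole line, and the question of minimax optimality.

\subsection{Contribution}

We first find out exactly when the conclusion of their theorem is true.

\begin{contribution}
For a density with two derivatives, $\sqrt{nh^{d+1}}(\Xh-\X)$ converges weakly to $U$ on $[0,T]$ if and only if $nh^{d+3}\to\infty$ and the scaled bias vanishes (Theorem~\ref{thm:finite}). At the threshold, an explicit drift appears in the limit (Theorem~\ref{thm:drift}).
\end{contribution}

Thus the Hessian estimator may diverge, and the familiar choice $h\asymp n^{-1/(d+4)}$, which \eqref{AQcond} excludes, is allowed. We then remove the restriction to a finite horizon, for a line that ends at a nondegenerate mode.

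\begin{contribution}
We obtain the weak limit of $\sqrt{nh^{d+2}}(\Xh-\X)$ on the whole time axis, and hence that of its supnorm. For negligible bias, the convergence of the process holds if and only if $nh^{d+4}\to\infty$ (Theorem~\ref{thm:infinite}).
\end{contribution}

This scaling was anticipated in \cite[Sec~7.2]{AQ} for the case where the error at $t=\infty$ dominates. That error turns out not to dominate: the limit involves the whole passage of the line through the points at distance of order $h$ from the mode.

\begin{contribution}
We construct a confidence region for $\X$ on $[0,\infty)$ with asymptotically exact level. Its width is of order $(nh^{d+1})^{-1/2}$ at each fixed time and $(nh^{d+2})^{-1/2}$ at the mode (Theorem~\ref{thm:band}).
\end{contribution}

\begin{contribution}
For densities of smoothness $\beta$, the minimax rate is $n^{-(\beta-1)/(2\beta+d-1)}$ on $[0,T]$ for every $\beta\ge2$, and $n^{-(\beta-1)/(2\beta+d)}$ on $[0,\infty)$ for every $\beta>2$. The plugin estimator attains both (Theorem~\ref{thm:minimax}).
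\end{contribution}

\subsection{More related work}

Functional limit theorems for estimated integral curves go back to Koltchinskii, Sakhanenko and Cai \cite{KSC}, who consider a vector field observed with noise. Curves driven by the Hessian of a density estimator are treated in \cite{QP}. The regression theory was recently extended to manifolds \cite{CHM} and to several curves at once \cite{OS}. These limit theorems concern a finite horizon, and they assume a bandwidth large enough for the derivative of the fitted field to be consistent. Minimax rates in the regression model are due to Sakhanenko \cite{Sak}.

For the infinite horizon, a suboptimal rate appears in \cite{AMP}. The endpoint of the line is a mode, for which asymptotic normality \cite{MP} and the minimax rate \cite{Tsy90} are classical. Li and Giessing \cite{LG} prove a time-uniform central limit theorem for gradient flows of an empirical risk. There the error is of order $n^{-1/2}$ at all times, so the change of scale that we face does not occur.

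Our treatment of small bandwidths borrows from the theory of motion in a weakly random velocity field \cite{Kha,KP,Kom}. The idea of expanding the field around a position predicted from the recent past comes from that literature, as does the general form of the resulting drift.

\subsection{Content}

Section~\ref{sec:setting} gives the assumptions and some basic tools. The finite horizon is treated in Section~\ref{sec:finite} and the infinite horizon in Section~\ref{sec:infinite}. Section~\ref{sec:band} is devoted to the confidence region and Section~\ref{sec:minimax} to minimax rates. Section~\ref{sec:discussion} is a short discussion. The necessity of the bandwidth conditions is proved in two appendices.

\section{Setting}\label{sec:setting}

Throughout, $d\ge2$ and $h=h_n\to0$. We write $\ball(x,r)$ for a closed ball, $\|\cdot\|$ for the Euclidean or operator norm, and $\|\varphi\|_T=\sup_{0\le t\le T}\|\varphi(t)\|$. The symbol $\weak$ denotes weak convergence. The positive constants $C$ and $c$ do not depend on $n$ or $h$.

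\begin{assumption}\label{asp:f}
The density $f$ is twice differentiable, with $\kappa_m=\sup_x\|\nabla^mf(x)\|<\infty$ for $m=0,1,2$, and $\nabla^2f$ has a modulus of continuity $\omega$. In addition, $\nabla f(x_0)\ne0$.
\end{assumption}

The last condition, which implies $f(x_0)>0$, says that the line is not a single point. It is also used in the proof given in \cite{AQ}.

\begin{assumption}\label{asp:K}
The kernel $K$ is supported in $\ball(0,1)$ and has Lipschitz second derivatives. It integrates to one, and its moments of order $1,\dots,k_0$ vanish, where $k_0\ge1$.
\end{assumption}

The Lipschitz condition takes the place of the VC condition of \cite{AQ}. Both assumptions are in force from now on.

Let $f_h=K_h*f$, and let $\X_h$ be the gradient line of $f_h$ issued from $x_0$. By Taylor's formula and Gr\"onwall's inequality, for $T<\infty$,
\begin{equation}\label{bias}
b_h:=\sup_x\|\nabla f_h(x)-\nabla f(x)\|\le Ch\,\omega(h)=o(h),\qquad \|\X_h-\X\|_T\le Cb_h .
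\end{equation}
If $f$ has H\"older smoothness $\beta\ge2$, then $b_h=O(h^{(\beta-1)\wedge(k_0+1)})$.

For the stochastic error we set
\[
g=\fh-f_h,\qquad \eps=(nh^{d+2})^{-1/2},\qquad G_x(z)=\frac{g(x+hz)}{\eps h}.
\]
Thus $\nabla^jg(x+hz)=\eps h^{1-j}\nabla^jG_x(z)$ and $\eps\sqrt h=(nh^{d+1})^{-1/2}$. Let $N_R(x)$ be the H\"older $C^{2,1/2}$ norm of $G_x$ on $\ball(0,R)$.

Most of the arguments take place in the \emph{Poisson model}. There the sample in \eqref{odehat} is replaced by a Poisson process $\Pi$ with intensity $nf$, and the factor $1/n$ is kept. With $\Pt$ the compensated process, $g(x)=n^{-1}\int K_h(x-u)\Pt(du)$. In particular, the restrictions of $g$ to sets at mutual distances greater than $2h$ are independent. For deterministic $\varphi$ and $\psi$, the integrals $\int\varphi\,d\Pt$ and $\int\psi\,d\Pt$ are centered with covariance $n\int\varphi\psi f$, and Bernstein's inequality gives
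\begin{equation}\label{bern}
\Big\|\int\varphi\,d\Pt\Big\|_{L^p}\le C\Big(pn\int\varphi^2f\Big)^{1/2}+Cp\sup|\varphi|,\qquad p\ge2 .
\end{equation}

\begin{lemma}\label{lem:transfer}
{\rm(a)} For a Borel set $E$, the iid sample and $\Pi$ can be coupled so as to have the same points in $E$ with probability at least $1-\int_Ef$. This remains true if the points carry iid marks.

{\rm(b)} The probability of an event in the iid model is at most $C\sqrt n$ times its probability in the Poisson model.
\end{lemma}

\begin{proof}
Given their number, the points in $E$ have the same law in both models. The numbers are $\mathrm{Bin}(n,q)$ and $\mathrm{Poi}(nq)$ with $q=\int_Ef$, and these laws are within total variation distance $q$ of each other \cite{BH}. For (b), condition on $\Pi$ having $n$ points, which has probability at least $c/\sqrt n$.
\end{proof}

Since $d\ge2$, a shrinking tube around a curve of finite length has vanishing volume. Suppose that, in the Poisson model, $\Xh$ stays in such a tube with probability tending to one. By part (a), the two versions of $\Xh$ can then be coupled so as to coincide with probability tending to one, and limit theorems carry over to the iid model.

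\begin{lemma}\label{lem:noise}
In the Poisson model, for $R\ge1$ and $p\ge2d$,
\begin{equation}\label{moment}
\sup_x\|N_R(x)\|_{L^p}\le C_R\big(\sqrt p+p/\sqrt{nh^d}\big).
\end{equation}
If $nh^d\ge\log n$ and $\cS$ is bounded, then for large $n$, with probability at least $1-1/n$,
\begin{equation}\label{supN}
\sup_{x\in\cS}N_1(x)\le C\sqrt{\log n}.
\end{equation}
In the iid model, for any bandwidth,
\begin{equation}\label{supf}
\sup_x|\fh(x)|=O_P\big(1+\log n/(nh^d)\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{bern}, the bound \eqref{moment} holds for each partial derivative of $G_x$ of order at most three at a given point. Morrey's inequality bounds $N_R(x)$ by a multiple of the Sobolev $W^{3,2d}$ norm of $G_x$ on $\ball(0,R)$, and Minkowski's integral inequality then gives \eqref{moment}. For \eqref{supN}, cover $\cS$ with $O(h^{-d})=O(n)$ balls of radius $h$, and apply Markov's inequality with $p=3\log n$ to $N_2$ at their centers. Finally, $|\fh|\le C(nh^d)^{-1}\max_i\#\{j:\|X_j-X_i\|\le2h\}$. Given $X_i$, the count is one plus a binomial variable with mean $O(nh^d)$, so \eqref{supf} follows from Chernoff's bound and a union bound.
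\end{proof}

\section{Weak convergence on a finite horizon}\label{sec:finite}

Fix $0<T<\infty$. Let $A(t)=\nabla^2f(\X(t))$, and define
\begin{align*}
B(t)^2&=f(\X(t))\int_{\R}\int_{\R^d}\nabla K(z)\nabla K(z+\tau\X'(t))^\top dz\,d\tau,\\
\mu(t)&=f(\X(t))\int_0^\infty\!\!\int_{\R^d}\nabla^2K(z+\tau\X'(t))\nabla K(z)\,dz\,d\tau .
\end{align*}
With $W$ a standard Brownian motion in $\R^d$, let $U$ and $D$ solve
\[
dU=AU\,dt+B\,dW,\qquad D'=AD+\mu,\qquad U(0)=D(0)=0 .
\]
The process $U$ is the limit found in \cite{AQ}.

\begin{theorem}\label{thm:finite}
We have $\sqrt{nh^{d+1}}(\Xh-\X)\weak U$ in $\cC[0,T]$ if and only if
\begin{equation}\label{sharp}
nh^{d+3}\to\infty\qquad\text{and}\qquad\sqrt{nh^{d+1}}\,\|\X_h-\X\|_T\to0 .
\end{equation}
\end{theorem}

The next result explains the threshold.

\begin{theorem}\label{thm:drift}
{\rm(i)} If $nh^{d+3}\to\vartheta\in(0,\infty]$, then $\sqrt{nh^{d+1}}(\Xh-\X_h)\weak U+\vartheta^{-1/2}D$ in $\cC[0,T]$.

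{\rm(ii)} If $nh^{d+3}\to0$ and $nh^{d+2}/\log n\to\infty$, then $\|nh^{d+2}(\Xh-\X_h)-D\|_T\to0$ in probability.
\end{theorem}

\begin{remark}\label{rem:nonzero}
Neither $B$ nor $\mu$ vanishes. Let $\bar K$ be the marginal of $K$ on the hyperplane $\X'(t)^\perp$. Integrating along $\X'(t)$ gives
\[
B(t)^2=\frac{f(\X(t))}{\|\X'(t)\|}\int_{\X'(t)^\perp}\nabla\bar K\,\nabla\bar K^\top\ne0,\qquad
\X'(t)^\top\mu(t)=-f(\X(t))\int\|\nabla K\|^2<0 .
\]
(The power of the speed in \cite[Lem~A.1]{AQ} is different, apparently through a slip in a change of variables.) If $K$ is spherically symmetric, then $\mu$ is parallel to $\X'$, and
\[
D(t)=-\X'(t)\int\|\nabla K\|^2\int_0^t\frac{f(\X(s))}{\|\X'(s)\|^2}\,ds .
\]
In that case the drift is a pure delay: the roughness of $\fh$ slows the ascent.
\end{remark}

Part (i) with $\vartheta=\infty$ shows that \eqref{sharp} is sufficient. Necessity is proved in Appendix~\ref{app:finite}. In the rest of this section we prove Theorem~\ref{thm:drift}. Both of its parts have $nh^{d+2}/\log n\to\infty$, and this is all we assume. We work in the Poisson model, with $n$ large.

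Since $\nabla^2g$ is of order $\eps/h$, which may diverge, we do not linearize around $\X$. We use instead the fact that $\Xh$ climbs through the level sets of $f$, and so keeps meeting sample points that have not yet affected it.

\subsection{Preliminaries}

\paragraph{Truncation.}
Let $\cS$ be the set of points within distance one of $\X([0,T])$. By \eqref{supN}, the event $\Omega_n=\{\sup_{\cS}\|\nabla g\|\le\delta\}$ has probability tending to one, where $\delta=C\eps\sqrt{\log n}\to0$. Let $\zeta(x)$ be the projection of $\nabla g(x)$ onto $\ball(0,\delta)$, and let $\Y$ solve
\[
\Y'(t)=\nabla f_h(\Y(t))+\1\{t>0\}\,\zeta(\Y(t)),\qquad t\in[-1,T],\qquad \Y(0)=x_0 .
\]
Extend $\X$ to $[-1,T]$ by \eqref{ode}. Gr\"onwall's inequality gives, for every realization,
\begin{equation}\label{yx}
\sup_{-1\le t\le T}\big(\|\Y(t)-\X(t)\|+\|\Y'(t)-\X'(t)\|\big)\le C(\delta+h).
\end{equation}
Hence $\Y=\Xh$ on $[0,T]$ when $\Omega_n$ holds. Since $\X''=A\X'$, we have $\|\X'\|\ge\gamma:=\|\nabla f(x_0)\|e^{-\kappa_2(T+1)}$ on $[-1,T]$. Therefore
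\begin{equation}\label{climb}
\frac{d}{dt}f(\Y(t))\ge\gamma^2/2 .
\end{equation}

\paragraph{A filtration.}
For $k\in\mathbb Z$, let $\cG_k$ be generated by the points of $\Pi$ in $\{f\le kh\}$, and put
\[
\nu(s)=\big\lceil f(\Y(s))/h+\kappa_1\big\rceil .
\]
The field $\zeta$ on $\{f\le(k-\kappa_1)h\}$ is $\cG_k$-measurable, and so is the path $\Y$ until it leaves that set. By \eqref{climb}, $\nu(s)$ is therefore a stopping time, and the path up to time $s$ is measurable with respect to $\cH_s:=\cG_{\nu(s)}$. Given $\cH_s$, the points of $\Pi$ in $\{f>\nu(s)h\}$ form a Poisson process with intensity $nf$ on that set.

\paragraph{A predictor.}
For a constant $L$ and $s\in[0,T]$, let $\ell=Lh$ and
\[
\p_s(r)=\Y(s-\ell)+r\,\nabla f_h(\Y(s-\ell)),\quad 0\le r\le\ell,\qquad\qquad \p(s)=\p_s(\ell).
\]
These points are $\cH_{s-\ell}$-measurable, and
\begin{equation}\label{py}
\|\p(s)-\Y(s)\|\le C_L\,h(\delta+h)\le h .
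\end{equation}
If $L\ge L(R):=2\gamma^{-2}(\kappa_1(R+1)+3)$, then \eqref{climb} implies
\begin{equation}\label{fresh}
\ball(\Y(s),Rh)\subset\{f>(\nu(s-\ell)+1)h\}.
\end{equation}

\begin{lemma}\label{lem:along}
For fixed $R$ and $p$, we have $\sup_{s\in[0,T]}\E[N_R(\Y(s))^p]\le C$.
\end{lemma}

\begin{proof}
Take $L=L(R+3)$. By \eqref{py}, $N_R(\Y(s))\le N_{R+1}(\p(s))$. The right side depends only on $\p(s)$ and the points in $\ball(\Y(s),(R+3)h)$. By \eqref{fresh}, its law given $\cH_{s-\ell}$ is that of $N_{R+1}(x)$ with $x$ frozen at $\p(s)$. Now apply \eqref{moment}.
\end{proof}

From here on, $L=\max\{L(2),4/\gamma\}$. We split $V(t):=\int_0^t\nabla g(\Y(s))\,ds$ into
\[
V_1(t)=\int_0^t\nabla g(\p(s))\,ds\qquad\text{and}\qquad V_2(t)=\int_0^t\big[\nabla g(\Y(s))-\nabla g(\p(s))\big]ds .
\]

\subsection{The martingale term}

Consider the layers $\cL_k=\{(k-1)h<f\le kh\}$. We have $V_1(t)=\eps\sqrt h\sum_k\xi_k(t)$, where
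\[
\xi_k(t)=\frac1{n\eps\sqrt h}\int_0^t\int_{\cL_k}\nabla K_h(\p(s)-u)\,\Pt(du)\,ds .
\]
Only the times in $I_k=\{s\in[0,T]:\ball(\p(s),h)\cap\cL_k\ne\emptyset\}$ contribute to $\xi_k$. For $s\in I_k$, \eqref{py} and \eqref{fresh} give
\[
\nu(s-\ell)\le k-1\qquad\text{and}\qquad|f(\Y(s))-kh|\le Ch .
\]
By the first property, $I_k$ and the restriction of $\p$ to $I_k$ are $\cG_{k-1}$-measurable. Hence $(\xi_k(T))_k$ is a martingale difference sequence. By the second property and \eqref{climb}, $I_k$ has measure at most $Ch$, and it is empty outside a deterministic range of $O(1/h)$ values of $k$.

Define $\bar\xi_k$ like $\xi_k(T)$, but with the inner integral replaced by its norm. By \eqref{bern}, for $s\in I_k$ the inner integral has conditional $L^4$ norm at most $Cn\eps$. Minkowski's inequality then yields
\begin{equation}\label{lyap}
\E\big[\bar\xi_k^{\,4}\mid\cG_{k-1}\big]\le Ch^2 .
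\end{equation}

Let $M(a)=\sum_{k\le a/h}\xi_k(T)$ for $a\in\R$. We have $\xi_k(t)=\xi_k(T)$ if $kh<f(\Y(t))-Ch$, and $\xi_k(t)=0$ if $kh>f(\Y(t))+Ch$. Therefore
\begin{equation}\label{V1M}
\sup_{t\le T}\Big\|\frac{V_1(t)}{\eps\sqrt h}-M(f(\Y(t)))\Big\|\le C\max_k\bar\xi_k=O_P(h^{1/4}).
\end{equation}

We next compute the predictable covariation of $M$ at $a$. Use the covariance formula for Poisson integrals, and substitute $u=\p(s)-hz$ and $s'=s+h\tau$. With $a_h=h\lfloor a/h\rfloor$, the result is
\[
\int_0^T\!\!\int_{-s/h}^{(T-s)/h}\!\!\int\nabla K(z)\nabla K\Big(z+\frac{\p(s+h\tau)-\p(s)}h\Big)^{\!\top}\big(f\1_{\{f\le a_h\}}\big)(\p(s)-hz)\,dz\,d\tau\,ds .
\]
By \eqref{climb} and \eqref{py}, the integrand vanishes unless $|\tau|\le C$. By \eqref{yx} and \eqref{py}, the difference quotient tends to $\tau\X'(s)$, uniformly over the realizations. Since $f\circ\X$ is strictly increasing, the covariation converges to
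\[
\Sigma(a)=\int_0^T\1\{f(\X(s))\le a\}\,B(s)^2\,ds,
\]
which is deterministic and continuous in $a$.

Lyapunov's condition follows from \eqref{lyap}. By the martingale functional central limit theorem \cite[Th~VIII.3.33]{JS}, $M$ therefore converges weakly to a continuous Gaussian martingale with covariation $\Sigma$. As $f\circ\Y\to f\circ\X$ uniformly, \eqref{V1M} gives
\begin{equation}\label{V1}
V_1/(\eps\sqrt h)\weak\int_0^{\cdot}B\,dW\qquad\text{in }\cC[0,T].
\end{equation}

\subsection{The drift term}

By Lemma~\ref{lem:along}, the interval $[0,\ell]$ contributes $O_P(\eps h)$ to $V_2$. Let $s\in[\ell,T]$. Choose a constant $R$ such that $\Y([s-\ell,s])$ and $\p_s([0,\ell])$ lie in $\ball(\Y(s),Rh)$, and write $N=1+N_R(\Y(s))$. On $\Omega_n$, for $0\le r\le\ell$,
\[
\Y(s-\ell+r)-\p_s(r)=\int_0^r\nabla g(\Y(s-\ell+r'))\,dr'+O(h^2)=O\big(h(\eps+h)N\big).
\]
On that ball, $\nabla g$ is Lipschitz with constant $C\eps N/h$. Feeding the last bound back into the integral, we get
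\[
\Y(s)-\p(s)=\int_0^\ell\nabla g(\p_s(r))\,dr+O\big(h(\eps^2+h)N^2\big).
\]
Now expand $\nabla g$ at $\p(s)$. The remainder is at most $C\eps N(\|\Y(s)-\p(s)\|/h)^{3/2}$, so that
\begin{equation}\label{taylor}
\nabla g(\Y(s))-\nabla g(\p(s))=\Xi(s)+O\big((\eps^{5/2}+\eps h)N^3\big),
\end{equation}
where
\[
\Xi(s)=\nabla^2g(\p(s))\int_0^\ell\nabla g(\p_s(r))\,dr .
\]
By Lemma~\ref{lem:along}, the remainder in \eqref{taylor} integrates to $O_P(\eps^{5/2}+\eps h)$, and $\E\|\Xi(s)\|^2\le C\eps^4$.

Condition on $\cH_{s-\ell}$. By \eqref{fresh}, $\nabla^2g(\p(s))$ is a compensated integral over points that have not been revealed. It is thus centered, and the revealed part of $\nabla g(\p_s(r))$ does not contribute to the conditional mean of $\Xi(s)$. With $v=\nabla f_h(\Y(s-\ell))$ and $r=\ell-h\tau$, we obtain
\begin{align*}
\E[\Xi(s)\mid\cH_{s-\ell}]
&=\frac1n\int_0^\ell\!\int\nabla^2K_h(\p(s)-u)\nabla K_h(\p_s(r)-u)f(u)\,du\,dr\\
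&=\eps^2\int_0^L\!\int\nabla^2K(z+\tau v)\nabla K(z)\,f\big(\p_s(\ell-h\tau)-hz\big)\,dz\,d\tau\\
&=\eps^2\big(\mu(s)+o(1)\big),
\end{align*}
uniformly in $s$ and over the realizations. The last step uses \eqref{yx} and $L\|v\|\ge2$.

Let $\bar\Xi(s)=\Xi(s)-\E[\Xi(s)\mid\cH_{s-\ell}]$. This variable is determined by $\cH_{s-\ell}$ and the points in $\ball(\Y(s),(R+1)h)$. By \eqref{climb}, it is $\cH_{s'-\ell}$-measurable when $s'\ge s+Ch$, and it is then uncorrelated with $\bar\Xi(s')$. Hence $\E\|\int_\ell^t\bar\Xi\|^2\le C\eps^4h$ for each $t$. Apply this on a grid of mesh $\sqrt h$, and use the Cauchy--Schwarz inequality between grid points. This gives $\sup_t\|\int_\ell^t\bar\Xi\|=O_P(\eps^2h^{1/4})$. Altogether, uniformly in $t\le T$,
\begin{equation}\label{V2}
V_2(t)=\eps^2\int_0^t\mu(s)\,ds+o_P(\eps^2)+O_P(\eps h).
\end{equation}

\subsection{Conclusion}

On $\Omega_n$, the difference $\Delta=\Xh-\X_h$ satisfies
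\[
\Delta(t)=V(t)+\int_0^tA_n(s)\Delta(s)\,ds,\qquad A_n(s)=\int_0^1\nabla^2f_h\big(\X_h(s)+\theta\Delta(s)\big)\,d\theta .
\]
Write $\Delta=\mathscr U_nV$ for the solution of this linear equation, and let $\mathscr U$ be the solution map with $A$ in place of $A_n$. By \eqref{yx}, $A_n\to A$ uniformly, so $\mathscr U_n\to\mathscr U$ in operator norm by Gr\"onwall's inequality. With \eqref{V1} and \eqref{V2}, we find that
\[
\Xh-\X_h=\eps\sqrt h\,U_n+\eps^2D_n,\qquad U_n\weak U,\qquad\|D_n-D\|_T=o_P(1).
\]
Since $\eps^2/(\eps\sqrt h)=(nh^{d+3})^{-1/2}$, Theorem~\ref{thm:drift} follows in the Poisson model. By \eqref{yx} and Lemma~\ref{lem:transfer}(a), it holds in the iid model. \qed

\begin{remark}\label{rem:uniform}
The constants above depend on $f$ only through $\kappa_0,\kappa_1,\kappa_2$ and a lower bound on $\|\nabla f(x_0)\|$. The modulus $\omega$ served only to show that $A_n\to A$. Moreover, $\E\sup_a\|M(a)\|^2\le C$ by \eqref{lyap} and Doob's inequality. Therefore $\|\Xh-\X_h\|_T=O_P(\eps\sqrt h+\eps^2)$, uniformly over densities sharing these bounds.
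\end{remark}

\section{Weak convergence on the infinite horizon}\label{sec:infinite}

\begin{assumption}\label{asp:mode}
The line converges to a point $x_*$ at which $H=\nabla^2f(x_*)$ is negative definite, and $\nabla^2f$ is H\"older continuous near $x_*$.
\end{assumption}

Put $r(t)=\|\X(t)-x_*\|$. Let $\Phi(t,s)$ solve $\partial_t\Phi=A(t)\Phi$ with $\Phi(s,s)=I$. Since $A(t)\preceq-cI$ for large $t$,
\begin{equation}\label{Phi}
\|\Phi(t,s)\|\le Ce^{-c(t-s)},\qquad0\le s\le t .
\end{equation}
We have $\X'(t)=\Phi(t,s)\X'(s)$ and $\|\X'(t)\|/\kappa_2\le r(t)\le\int_t^\infty\|\X'\|$. It follows that
\begin{equation}\label{r}
r(t)\asymp\|\X'(t)\|,\qquad C^{-1}e^{-\kappa_2(t-s)}\le r(t)/r(s)\le Ce^{-c(t-s)},\qquad 0\le s\le t.
\end{equation}

The difference $\X-x_*$ solves a linear system $w'=(H+E(t))w$, where $\int_0^\infty\|E\|<\infty$ by \eqref{r} and H\"older continuity. By Levinson's theorem \cite[Th~1.3.1]{Eas}, such a system has a basis of solutions $e^{-\lambda_jt}(u_j+o(1))$, where the $u_j$ form an eigenbasis of $-H$ with eigenvalues $\lambda_j$. Hence there are $c_*>0$, an eigenvalue $\lambda$ of $-H$, and a corresponding unit eigenvector $u_*$, such that $\X(t)-x_*=c_*e^{-\lambda t}(u_*+o(1))$. The line comes within distance $h$ of the mode around the time $t_h=\lambda^{-1}\log(c_*/h)$, and for each $S$,
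\begin{equation}\label{zoom}
h^{-1}\big(\X(t_h+s)-x_*\big)\to e^{-\lambda s}u_*\qquad\text{uniformly in }s\ge-S .
\end{equation}

Let $G$ be the centered stationary Gaussian field on $\R^d$ with covariance
\[
\E[G(z)G(z')]=f(x_*)\int K(z+y)K(z'+y)\,dy .
\]
For $s\in\R$, define
\[
Y(s)=\int_{-\infty}^se^{H(s-s')}\,\nabla G(e^{-\lambda s'}u_*)\,ds',\qquad
Y_n(s)=\sqrt{nh^{d+2}}\,(\Xh-\X)\big((t_h+s)\vee0\big).
\]
We will see that $Y(-\infty)=0$, and clearly $Y(\infty)=-H^{-1}\nabla G(0)$.

\begin{theorem}\label{thm:infinite}
Suppose that Assumption~\ref{asp:mode} holds and that $\sqrt{nh^{d+2}}\,b_h\to0$.

{\rm(i)} If $nh^{d+4}\to\infty$, then $\Xh(\infty)$ exists with probability tending to one, and $Y_n\weak Y$ in $\cC[-\infty,\infty]$ with the supnorm. In particular,
\[
\sqrt{nh^{d+2}}\,\sup_{t\ge0}\|\Xh(t)-\X(t)\|\weak\sup_{s\in\R}\|Y(s)\| .
\]

{\rm(ii)} If $nh^{d+4}\not\to\infty$, then $Y_n$ does not converge weakly to $Y$, even in the topology of uniform convergence on compact sets.
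\end{theorem}

\begin{remark}
The variable $Y(\infty)$ is the known limit for the mode estimator \cite{MP}. The restriction of $Y$ to $\{s:e^{-\lambda s}>2\}$ is nonzero and independent of $Y(\infty)$. Therefore $\sup_s\|Y(s)\|>\|Y(\infty)\|$ with positive probability, and the two variables have different laws.
\end{remark}

Part (ii) is proved in Appendix~\ref{app:infinite}. We now prove part (i), in the Poisson model. Write $\eta=\eps/h=(nh^{d+4})^{-1/2}$, so that $\eta\to0$.

\subsection{Preliminaries}

Let $\sigma(t)=\sqrt{h/(h+r(t))}$, and let $k_h$ be the first integer $k$ with $r(k)\le h$. Note that $k_h=t_h+O(1)$. By \eqref{r},
\begin{equation}\label{sigma}
\begin{gathered}
\sigma(s)\le C\sigma(t)\ \text{ for }s\le t,\qquad\sigma(k)^2\le Ce^{-c(k_h-k)}\ \text{ for }k\le k_h,\\
r(t)\le Ch\ \text{ for }t\ge k_h .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:max}
Let $F$ be a centered measurable random field such that $F(x)$ is determined by the points of $\Pi$ in $\ball(x,2h)$ and $\E\|F(x)\|^2\le1$. Then, for every integer $k\ge0$,
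\[
\E\sup_{k\le t\le k+1}\Big\|\int_k^tF(\X(s))\,ds\Big\|^2\le C\sigma(k)^2 .
\]
\end{lemma}

\begin{proof}
Let $k\le s\le t\le k+1$. By \eqref{r}, $f(\X(t))-f(\X(s))=\int_s^t\|\X'\|^2\ge c\,r(k)^2(t-s)$. Also, $\|\nabla f\|\le Cr(k)$ on the segment joining $\X(s)$ to $\X(t)$. Hence $\|\X(t)-\X(s)\|\ge c\,r(k)(t-s)$.

Cut $[k,k+1]$ into $J=\lceil r(k)/h\rceil$ equal pieces. For a constant $m$, pieces whose indices differ by at least $m$ are mapped by $\X$ more than $4h$ apart. The integrals over the pieces in one residue class modulo $m$ are thus independent and centered, with second moments at most $J^{-2}$. Doob's inequality, applied to each class, bounds the contribution of the complete pieces by $C/J$. The incomplete piece contributes at most the sum over all pieces of $\E(\int\|F(\X(s))\|ds)^2$, which is at most $1/J$. Finally, $1/J\le2\sigma(k)^2$.
\end{proof}

The linear part of the error is
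\[
\Z(t)=\int_0^t\Phi(t,s)\nabla g(\X(s))\,ds .
\]

\begin{lemma}\label{lem:z}
We have $\E\sup_{[k,k+1]}\|\Z\|^2\le C\eps^2\sigma(k)^2$ for all $k\ge0$, and $\E\sup_{t\ge k_h}\|\Z(t)\|^2\le C\eps^2$. Consequently, $\|\Z\|_\infty=O_P(\eps)$.
\end{lemma}

\begin{proof}
Let $\Gamma_j(t)=\int_j^t\nabla g(\X(s))\,ds$. Integration by parts gives
\[
\int_j^t\Phi(t,s)\nabla g(\X(s))\,ds=\Gamma_j(t)+\int_j^t\Phi(t,s)A(s)\Gamma_j(s)\,ds .
\]
By \eqref{Phi}, it follows that
\[
\sup_{[k,k+1]}\|\Z\|\le C\sum_{j\le k}e^{-c(k-j)}\sup_{[j,j+1]}\|\Gamma_j\| .
\]
The first claim follows from Lemma~\ref{lem:max}, applied to a multiple of $\nabla g/\eps$, and from \eqref{sigma}. For $t\ge k_h$, the line stays in $\ball(x_*,Rh)$ for a constant $R$, so $\|\Z(t)\|\le C\|\Z(k_h)\|+C\eps N_R(x_*)$. This gives the second claim. The third follows because $\sum_{k\le k_h}\sigma(k)^2\le C$.
\end{proof}

\subsection{Linearization uniformly in time}

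\begin{proposition}\label{prp:lin}
If $nh^{d+4}\to\infty$, there is a random variable $\theta_n=O_P(\eta+\omega(2h))$ such that, with probability tending to one, $\Xh(\infty)$ exists and
\begin{equation}\label{lin}
\|\Xh(t)-\X(t)-\Z(t)\|\le C\theta_n\sup_{s\le t}\|\Z(s)\|+Cb_h\qquad\text{for all }t\ge0 .
\end{equation}
In particular, $\|\Xh-\X\|_\infty=O_P(\eps+b_h)=o_P(h)$.
\end{proposition}

\begin{proof}
Define
\[
m(t)=\sup_{x\in\ball(\X(t),h)}\|\nabla^2\fh(x)-A(t)\|\le C\eta N_1(\X(t))+C\omega(2h),
\]
and let $\theta_n=\sup_k\int_k^{k+1}m$. For $k\le k_h$, apply Lemma~\ref{lem:max} to a multiple of $N_1-\E N_1$. It shows that the variables $\int_k^{k+1}N_1(\X(s))\,ds$, whose means are bounded, have variances that sum to at most $C$. For $k>k_h$, they are all bounded by $N_R(x_*)$ for a constant $R$. Their supremum is therefore $O_P(1)$, which gives the bound on $\theta_n$.

Let $\Delta=\Xh-\X$, and let $\tau$ be the first time that $\|\Delta\|=h$. Up to time $\tau$,
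\[
\Delta'=A\Delta+\nabla g(\X)+\mathcal R,\qquad\|\mathcal R\|\le m\|\Delta\|+b_h .
\]
By \eqref{Phi}, for $t\le\tau$,
\[
\|\Delta(t)-\Z(t)\|\le C\theta_n\sup_{s\le t}\|\Delta(s)\|+Cb_h .
\]
When $C\theta_n\le1/2$, this yields $\sup_{s\le t}\|\Delta(s)\|\le2\sup_{s\le t}\|\Z(s)\|+Cb_h$. The right side is $O_P(\eps)+o(h)=o_P(h)$, uniformly in $t$. Hence $\tau=\infty$ with probability tending to one, and \eqref{lin} follows.

After time $k_h$, the estimated line then stays in a ball $\ball(x_*,Rh)$ on which $\nabla^2\fh=H+o_P(1)$. Its speed therefore decays exponentially, and it converges.
\end{proof}

\subsection{The limit near the mode}

By Proposition~\ref{prp:lin} and the condition $b_h=o(\eps)$, we may replace $Y_n$ with $\widetilde Y_n(s)=\eps^{-1}\Z((t_h+s)\vee0)$. For $S>0$ and $s\ge-S$, let
\[
\widetilde Y_n^S(s)=\int_{-S}^s\Phi(t_h+s,t_h+s')\,\nabla G_{x_*}\big(h^{-1}(\X(t_h+s')-x_*)\big)\,ds',
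\]
and let $\widetilde Y_n^S(s)=0$ for $s<-S$. Define $Y^S$ in the same way, by starting the integral that defines $Y$ at $-S$.

The field $G_{x_*}$ converges weakly to $G$ in $C^1$ of every closed ball. Indeed, its covariance converges and each point of $\Pi$ contributes $O((nh^d)^{-1/2})=o(1)$, which gives convergence of the finite dimensional marginals. Tightness follows from \eqref{moment}.

By Duhamel's formula and \eqref{Phi},
\[
\|\Phi(t,t')-e^{H(t-t')}\|\le Ce^{-c(t-t')}\sup_{t''\ge t'}\|A(t'')-H\| .
\]
Together with \eqref{zoom}, this gives $\widetilde Y_n^S\weak Y^S$ in $\cC[-\infty,\infty]$ for each $S$.

For $s\ge-S$, we have $\widetilde Y_n(s)-\widetilde Y_n^S(s)=\Phi(t_h+s,t_h-S)\widetilde Y_n(-S)$. By Lemma~\ref{lem:z} and \eqref{sigma},
\[
\E\sup_s\|\widetilde Y_n(s)-\widetilde Y^S_n(s)\|^2\le C\,\E\sup_{s\le-S}\|\widetilde Y_n(s)\|^2\le Ce^{-cS}.
\]
The field $G$ has range of dependence $2$. The proofs of Lemmas~\ref{lem:max} and~\ref{lem:z} therefore apply to $G$ along the curve $s\mapsto e^{-\lambda s}u_*$, with $h$ and $\eps$ replaced by $1$. They give
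\begin{equation}\label{Ytail}
\E\sup_{s\le-S}\|Y(s)\|^2\le Ce^{-cS}.
\end{equation}
Hence $Y(-\infty)=0$, and $Y^S\to Y$ uniformly in probability. By the approximation theorem \cite[Th~3.2]{Bil}, $\widetilde Y_n\weak Y$. The line has finite length and $\|\Xh-\X\|_\infty=o_P(h)$, so Lemma~\ref{lem:transfer}(a) carries the result to the iid model. \qed

\section{A confidence region for the whole line}\label{sec:band}

A region of constant width based on Theorem~\ref{thm:infinite} would be too wide at finite times, by a factor $h^{-1/2}$. We use instead the weights
\[
w(t)=\phi(r(t)),\qquad\hat w(t)=\phi\big(\|\Xh(t)-\Xh(\infty)\|\big),\qquad\phi(r)=\sqrt{\frac h{h+r}}\,\log\Big(2+\frac r{h+r^2}\Big).
\]
(Set $\hat w=1$ if $\Xh(\infty)$ does not exist.) To calibrate the region, draw iid Bernoulli$(1/2)$ variables $\iota_i$, independent of the sample. Let $\Xh^*$ be the gradient line of $\frac2n\sum_i\iota_iK_h(\cdot-X_i)$ issued from $x_0$. Let $\hat q$ be the $(1-\alpha)$-quantile of $\|(\Xh^*-\Xh)/\hat w\|_\infty$ given the sample, where $0<\alpha<1$.

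\begin{theorem}\label{thm:band}
Suppose that Assumption~\ref{asp:mode} holds, $nh^{d+4}\to\infty$, and $\sqrt{nh^{d+1}}\,b_h\to0$. Then, with $U$ and $Y$ independent, $\sqrt{nh^{d+2}}\,\|(\Xh-\X)/\hat w\|_\infty$ converges weakly to
\[
Q=\max\bigg\{\sup_{t\ge0}\frac{\sqrt{r(t)}\,\|U(t)\|}{\log(2+1/r(t))},\ \sup_{s\in\R}\frac{\sqrt{1+e^{-\lambda s}}\,\|Y(s)\|}{\log(2+e^{-\lambda s})}\bigg\}.
\]
Moreover, $\hat q$ is of order $\eps$ in probability, and
\[
\P\big(\|\Xh(t)-\X(t)\|\le\hat q\,\hat w(t)\ \text{ for all }t\ge0\big)\to1-\alpha .
\]
\end{theorem}

The radius $\hat q\,\hat w(t)$ is thus of order $(nh^{d+1})^{-1/2}$ at each fixed $t$, and of order $(nh^{d+2})^{-1/2}$ at $t=\infty$. The construction requires no estimate of $H$, $\lambda$ or $u_*$.

\begin{proof}
We begin in the Poisson model.

\emph{Step 1: Reduction to the linear term.} We have $|(\log\phi)'|\le C/h$ and $\|\Xh-\X\|_\infty=o_P(h)$. Hence $\hat w/w\to1$ uniformly, in probability. Since $r(t)\asymp e^{-\lambda t}$,
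\[
w(t)\asymp\sigma(t)\big(1+\min\{t,(t_h-t)_+\}\big),\qquad\sigma(t)\asymp e^{-\lambda(t_h-t)_+/2}.
\]
It follows that $w\ge c\sqrt h$ and that $w(s)\le Cw(t)$ for $s\le t$. Lemma~\ref{lem:z} gives $\|\Z/w\|_\infty=O_P(\eps)$, and also, for $S\ge1$,
\begin{equation}\label{middle}
\E\sup_{S\le t\le t_h-S}\Big\|\frac{\Z(t)}{\eps w(t)}\Big\|^2\le C\sum_{j\ge S-1}(1+j)^{-2}\le C/S .
\end{equation}
By \eqref{lin} and $b_h=o(\eps\sqrt h)$, we get $\|(\Xh-\X-\Z)/w\|_\infty=o_P(\eps)$.

\emph{Step 2: The limit.} On $[0,S]$, Step 1 and Theorem~\ref{thm:drift}(i) give $\Z/(\eps\sqrt h)\weak U$, while $w(t)/\sqrt h\to r(t)^{-1/2}\log(2+1/r(t))$ uniformly. On $[t_h-S,\infty)$, we have $\widetilde Y_n\weak Y$, while $w(t_h+s)\to(1+e^{-\lambda s})^{-1/2}\log(2+e^{-\lambda s})$ uniformly.

The restriction of $\Z$ to $[0,S]$ depends only on the points within $h$ of $\X([0,S])$. Each approximation $\widetilde Y_n^{S'}$ depends only on the points within $O(h)$ of $x_*$. These sets are eventually disjoint, so the convergence is joint and the limits are independent. Letting $S\to\infty$ and using \eqref{middle} proves the first claim.

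Passing to the limit in \eqref{middle} also shows that the two weighted processes in $Q$ vanish as $t\to\infty$ and $s\to-\infty$, respectively. Thus $Q$ is the norm of a nonzero centered Gaussian element of a separable Banach space. Its distribution function $F$ is then positive on $(0,\infty)$ with $F(0)=0$. It is also log-concave \cite{Bor}, and therefore continuous.

\emph{Step 3: Calibration.} We use two replicates, as in \cite{BK}. Two independent Bernoulli sequences give lines $\Xh^*$ and $\Xh^{**}$, and they split $\Pi$ into four independent Poisson processes of intensity $nf/4$. Let $\Z_1,\dots,\Z_4$ be their linear terms, with $n/4$ in place of $n$. By Step 1, applied with $n$ and with $n/2$, the processes $\Xh-\X$, $\Xh^*-\Xh$ and $\Xh^{**}-\Xh$ are equal to
\[
\tfrac14(\Z_1+\Z_2+\Z_3+\Z_4),\qquad\tfrac14(\Z_1+\Z_2-\Z_3-\Z_4),\qquad\tfrac14(\Z_1-\Z_2+\Z_3-\Z_4),
\]
up to errors $o_P(\eps)$ in the weighted supnorm. Each $\Z_i/2$ has the same Gaussian limits as $\Z$, and the three sign vectors are orthogonal. By Step 2, the three weighted supnorms, divided by $\eps$, converge jointly to independent copies of $Q$. By Lemma~\ref{lem:transfer}(a), this also holds in the iid model.

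Let $\hat F$ be the distribution function of $\eps^{-1}\|(\Xh^*-\Xh)/\hat w\|_\infty$ given the sample. The joint convergence gives $\E\hat F(q)\to F(q)$ and $\E\hat F(q)^2\to F(q)^2$ for every $q$. As $F$ is continuous, $\hat F\to F$ uniformly, in probability. The remaining claims follow.
\end{proof}

\section{Minimax rates}\label{sec:minimax}

For $\beta\ge2$, let $\|\cdot\|_\beta$ be the H\"older norm of order $\beta$. For integer $\beta$, this means the largest supnorm of the derivatives of order at most $\beta$, which are taken to be continuous. Fix a density $f_0$ satisfying Assumption~\ref{asp:f} with $\|f_0\|_\beta<\infty$. Let $\cF_\delta$ be the set of densities $f$ satisfying Assumption~\ref{asp:f} with $\|f-f_0\|_\beta\le\delta$.

\begin{theorem}\label{thm:minimax}
Suppose $k_0\ge\beta-2$, and consider either of the following cases.
\begin{itemize}
\item[\rm(a)] $T<\infty$, $\beta\ge2$, and $h=n^{-1/(2\beta+d-1)}$.
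\item[\rm(b)] $T=\infty$, $\beta>2$, $f_0$ satisfies Assumption~\ref{asp:mode}, and $h=n^{-1/(2\beta+d)}$.
\end{itemize}
For every small enough $\delta>0$, we have $\|\Xh-\X\|_T=O_P(h^{\beta-1})$ uniformly over $f\in\cF_\delta$. Moreover, there is $c>0$ such that
\[
\liminf_{n\to\infty}\ \inf_{\widetilde\X}\ \sup_{f\in\cF_\delta}\P_f\big(\|\widetilde\X-\X\|_T\ge c\,h^{\beta-1}\big)>0,
\]
where the infimum is over all estimators.
\end{theorem}

\begin{remark}
In case (a), the bandwidth satisfies the first condition in \eqref{AQcond} only when $\beta>5/2$, whereas $nh^{d+3}\ge1$ exactly when $\beta\ge2$. The threshold of Theorem~\ref{thm:finite} thus corresponds to a Lipschitz gradient, which is the usual condition for \eqref{ode} to be well posed. In case (b), the whole line is estimated at the rate for its endpoint, with no logarithmic loss. The lower bound in that case is the classical one for the mode \cite{Tsy90}.
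\end{remark}

\begin{proof}
\emph{Upper bounds.} In both cases $b_h\le Ch^{\beta-1}$. In case (a), $\eps\sqrt h=h^{\beta-1}$ and $\eps^2=h^{2\beta-3}\le h^{\beta-1}$, so Remark~\ref{rem:uniform} and \eqref{bias} give the claim.

In case (b), $\eps=h^{\beta-1}$ and $\eta=h^{\beta-2}\to0$. The constants in the proof of Proposition~\ref{prp:lin} depend on $f$ only through $\kappa_0,\kappa_1,\kappa_2$, $\omega$ and the constants in \eqref{Phi}. It suffices to check that the latter are uniform. Choose a small ball around the mode of $f_0$ on which $\nabla^2f_0\preceq-2cI$. Then $\nabla f_0$ points strictly inward on its boundary, and the line of $f_0$ is in its interior at some time $T_0$. For small $\delta$, every $f\in\cF_\delta$ has the same three properties, with $c$ in place of $2c$. Hence $A(t)\preceq-cI$ for all $t\ge T_0$, as required.

\emph{Lower bounds.} We construct $f_1\in\cF_\delta$ such that $n\int(f_1-f_0)^2/f_0\le C$, and such that the lines $\X^0$ of $f_0$ and $\X^1$ of $f_1$ satisfy $\|\X^1-\X^0\|_T\ge ch^{\beta-1}$. The claim then follows from Le Cam's two-point bound \cite[Th~2.2]{Tsy09}. Below, $a>0$ is a small constant. The function $\varphi$ is smooth, odd, supported in the unit ball, and equal to the first coordinate on $\ball(0,1/2)$.

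In case (a), we perturb $f_0$ in a tube around the line. Choose coordinates $x=(s,y)\in\R\times\R^{d-1}$ with $\nabla f_0(x_0)$ along the first axis. For some $T_1\le T$, the arc $\X^0([0,T_1])$ is a graph $\{(s,\psi(s)):s\in I\}$. The function $\psi$ is of class $C^\beta$, since it solves a differential equation whose right side is of class $C^{\beta-1}$. Let $\chi\ge0$ be smooth, nonzero, and supported in the interior of $I$. Put
\[
f_1(s,y)=f_0(s,y)+a\,h^\beta\chi(s)\,\varphi\big((y-\psi(s))/h\big).
\]
The perturbation has integral zero, and $f_0$ is bounded below on its support. Thus $f_1$ is a density for large $n$. We have $\|f_1-f_0\|_\beta\le Ca$ and $\int(f_1-f_0)^2/f_0\le Ch^{2\beta+d-1}=C/n$.

Let $\Delta=\|\X^1-\X^0\|_{T_1}$. By Gr\"onwall's inequality, $\Delta\le Cah^{\beta-1}\le Cah$. For small $a$, the line $\X^1$ therefore meets the support of the perturbation only where $\varphi$ is linear. Consequently $\partial_2(f_1-f_0)(\X^1(t))=ah^{\beta-1}\chi(\X^1_1(t))$ for $t\le T_1$, where $\X^1_1$ is the first coordinate. Subtract the integral equations of the two lines and take the second coordinate. This gives
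\[
a\,h^{\beta-1}\int_0^{T_1}\chi(\X^1_1(t))\,dt\le(1+\kappa_2T_1)\,\Delta .
\]
The integral has a positive limit, so $\Delta\ge ch^{\beta-1}$.

In case (b), put $f_1(x)=f_0(x)+ah^\beta\varphi((x-x_*)/h)$, where $x_*=\X^0(\infty)$. Again $f_1\in\cF_\delta$, and $\int(f_1-f_0)^2/f_0\le Ch^{2\beta+d}=C/n$. Now $\|\nabla f_1(x_*)\|=ah^{\beta-1}$, while $\nabla f_1$ is Lipschitz and vanishes at $\X^1(\infty)$. Hence $\|\X^1(\infty)-x_*\|\ge ch^{\beta-1}$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Two thresholds}

The two bandwidth conditions have a common form. On $[0,T]$ the fluctuations of $\Xh$ are of order $\eps\sqrt h$, and near the mode they are of order $\eps$. In each case, the centered Gaussian limit holds exactly when the fluctuations are negligible compared with $h$, the distance over which the noise decorrelates.

\subsection{What is not covered}

When $nh^{d+2}=O(\log n)$ on a finite horizon, or $nh^{d+4}=O(1)$ on the infinite horizon, we show that the stated limit fails but do not identify what replaces it. We do not treat lines that end at a saddle point or a degenerate mode, nor the value $\beta=2$ in Theorem~\ref{thm:minimax}(b). Theorem~\ref{thm:band} asks for both $nh^{d+4}\to\infty$ and a negligible bias at finite times, which over a H\"older class requires $\beta>5/2$. Finally, our bandwidths are deterministic, and we have not considered adaptation to $\beta$.

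\appendix

\section{Necessity in Theorem~\ref{thm:finite}}\label{app:finite}

Assume that $\sqrt{nh^{d+1}}(\Xh-\X)\weak U$.

If $nh^{d+3}\to\infty$, then also $\sqrt{nh^{d+1}}(\Xh-\X_h)\weak U$ by Theorem~\ref{thm:drift}. The deterministic sequence $\sqrt{nh^{d+1}}(\X_h-\X)$ is then relatively compact in $\cC[0,T]$. Any limit point $\varphi$ is such that $U+\varphi$ has the law of $U$, so $\varphi=0$, and \eqref{sharp} holds.

It remains to rule out a subsequence along which $nh^{d+3}\to\vartheta<\infty$. Along such a subsequence, \eqref{bias} gives $\sqrt{nh^{d+1}}\|\X_h-\X\|_T\to0$, so that
\begin{equation}\label{contra}
\sqrt{nh^{d+1}}(\Xh-\X_h)\weak U .
\end{equation}
After passing to a further subsequence, one of the following three cases applies.

\paragraph{Case 1: $nh^{d+2}/\log n\to\infty$.}
Theorem~\ref{thm:drift} contradicts \eqref{contra}, because $D\ne0$ by Remark~\ref{rem:nonzero}.

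\paragraph{Case 2: $nh^{d+1}=O(1)$.}
Any gradient line satisfies the energy identity
\begin{equation}\label{energy}
\int_s^t\|\Xh'\|^2=\fh(\Xh(t))-\fh(\Xh(s)).
\end{equation}
By \eqref{supf}, $nh^{d+1}\int_0^T\|\Xh'\|^2=O_P(nh^{d+1}+h\log n)=O_P(1)$. The left side of \eqref{contra} is thus bounded in probability in the Sobolev space $W^{1,2}$, whose balls are closed in $\cC[0,T]$. Hence $U\in W^{1,2}$ almost surely. This is impossible, since $B\ne0$ and so $U$ has nonzero quadratic variation.

\paragraph{Case 3: $nh^{d+1}\to\infty$ and $nh^{d+2}=O(\log n)$.}
Here $h\le n^{-1/(d+3)}$ and $nh^d\ge1/h$ for large $n$. Also $\eps\ge c/\sqrt{\log n}$ and $\eps\sqrt h\to0$. We derive incompatible bounds on
\[
\mathcal E=\int_0^T\|\nabla g(\Xh(t))\|^2dt .
\]
Let $\cS$ be a fixed tube around $\X([0,T])$, thin enough that $f\ge f(x_0)/2$ on a slightly larger tube. By \eqref{contra}, with probability tending to one, $\Xh$ stays in $\cS$ and $\|\Xh(T)-x_0\|\ge c$. By \eqref{supN} and Lemma~\ref{lem:transfer}(b), we may also assume that $|g|\le\eps h\Lambda$ and $\|\nabla^2g\|\le\eps\Lambda/h$ on the larger tube, where $\Lambda=C\sqrt{\log n}$.

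\emph{Upper bound.} Since $\Xh'=\nabla f_h(\Xh)+\nabla g(\Xh)$,
\[
\frac d{dt}(f_h-g)(\Xh)=\|\nabla f_h(\Xh)\|^2-\|\nabla g(\Xh)\|^2,\qquad\frac d{dt}f_h(\X_h)=\|\nabla f_h(\X_h)\|^2 .
\]
Integrating and subtracting, we get
\begin{equation}\label{Eup}
\mathcal E\le C\|\Xh-\X_h\|_T+2\eps h\Lambda=O_P(\eps\sqrt h).
\end{equation}

\emph{Lower bound.} Let $\rho=h^{1/8}$. In the Poisson model, for $x$ near $\cS$, the characteristic function of $\nabla g(x)/\eps$ has modulus
\[
\exp\Big\{-nh^d\int\Big[1-\cos\frac{\xi^\top\nabla K(z)}{\sqrt{nh^d}}\Big]f(x-hz)\,dz\Big\}\le e^{-c\|\xi\|^2}\qquad\text{for }\|\xi\|\le c\sqrt{nh^d},
\]
because $\int\nabla K\nabla K^\top$ is positive definite. Esseen's inequality \cite{Ess} states that a random vector $Z$ in $\R^d$ satisfies $\P(\|Z\|\le\rho)\le C\rho^d\int_{\|\xi\|\le1/\rho}|\E e^{i\xi^\top Z}|\,d\xi$. Since $1/\rho=o(\sqrt{nh^d})$, it gives
\[
\P\big(\|\nabla g(x)\|\le3\rho\eps\big)\le C\rho^d .
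\]

Choose $O(h^{-d})$ centers in $\cS$ such that every point of $\cS$ is within $h$ of one of them. Around each center, consider the spheres of radii $3jh$ for $j=1,\dots,m$, where $m$ is a large constant. On each sphere, take a $(\rho h/\Lambda)$-net with $O((\Lambda/\rho)^{d-1})$ points. Call the sphere \emph{bad} if $\|\nabla g\|\le3\rho\eps$ at some point of its net.

A given sphere is bad with probability $O(\Lambda^{d-1}\rho)\le h^{1/9}$, and the $m$ spheres around a center are bad independently. The probability that some center has only bad spheres is thus $O(h^{m/9-d})$, which is at most $1/n$ for large $m$. By Lemma~\ref{lem:transfer}(b), in the iid model every center has a sphere that is not bad, with probability tending to one. By the bound on $\nabla^2g$, we have $\|\nabla g\|\ge\rho\eps$ within distance $\rho h/\Lambda$ of such a sphere.

Each time $\Xh$ moves a distance $(3m+2)h$, it crosses one of these shells. This happens on at least $c/h$ disjoint time intervals. Inside a shell, the increase in $\mathcal E$ per unit of arc length is
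\[
\frac{\|\nabla g\|^2}{\|\Xh'\|}\ge\frac{\|\nabla g\|^2}{C+\|\nabla g\|}\ge c\rho^2\eps\min\{1,\eps\}.
\]
Hence, with probability tending to one,
\[
\mathcal E\ge c\rho^3\eps\min\{1,\eps\}/\Lambda\ge c\,\eps h^{3/8}/\log n .
\]
This contradicts \eqref{Eup}, since $h^{-1/8}/\log n\to\infty$. \qed

\section{Proof of Theorem~\ref{thm:infinite}(ii)}\label{app:infinite}

Suppose that $Y_n\weak Y$ for uniform convergence on compact sets. Pass to a subsequence along which $\eta=\eps/h\to\eta_0\in(0,\infty]$ and $\eps\to\eps_0\in[0,\infty]$.

\paragraph{Case 1: $\eta_0=\infty$.}
By \eqref{zoom}, $\eps^{-1}(\Xh(t_h+\cdot)-x_*)\weak Y$.

If $\eps_0=\infty$, then \eqref{energy} and \eqref{supf} give $\eps^{-2}\int_0^\infty\|\Xh'\|^2=O_P(nh^{d+2}+h^2\log n)=o_P(1)$. Then $Y$ is constant, which is false.

If $\eps_0<\infty$, we claim that $\sup_{\ball(x_*,R\eps)}|g|=o_P(\eps^2)$ for each $R$. When $\eps_0>0$, this follows from \eqref{supN} and Lemma~\ref{lem:transfer}(b). When $\eps_0=0$, we may use the Poisson model by Lemma~\ref{lem:transfer}(a). Cover the ball with $O(\eta^d)$ balls of radius $h$ and apply \eqref{moment} with $p=2d$. This bounds the supremum by $O_P(\eps h\eta^{1/2})=o_P(\eps^2)$.

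Since $\nabla f_h(x_*)=o(h)$, it follows that
\[
\eps^{-2}\big[\fh(x_*+\eps y)-f_h(x_*)\big]\to\Psi(y)
\]
locally uniformly, in probability. Here $\Psi(y)=\frac12y^\top Hy$ if $\eps_0=0$, and $\Psi(y)=\eps_0^{-2}[f(x_*+\eps_0y)-f(x_*)]$ otherwise. As $\fh(\Xh(t))$ is nondecreasing in $t$, so is $\Psi(Y(s))$ in $s$. But $Y$ is continuous, $Y(-\infty)=0$, and $\Psi$ has a strict local maximum at $0$. This forces $Y\equiv0$, which is false.

\paragraph{Case 2: $0<\eta_0<\infty$.}
By \eqref{zoom},
\[
Z_n(s):=h^{-1}\big(\Xh(t_h+s)-x_*\big)\weak Z(s):=e^{-\lambda s}u_*+\eta_0Y(s).
\]
For a large integer $S$, consider the functional
\[
J_S(\varphi)=\int_{-S}^0\|\varphi'\|^2-\tfrac12\big[\varphi^\top H\varphi\big]_{-S}^0,
\]
with value $+\infty$ outside $W^{1,2}$. It is lower semicontinuous on $\cC[-S,0]$.

Locally uniformly in $z$, we have $h^{-2}[\fh(x_*+hz)-f_h(x_*)]=\frac12z^\top Hz+\eta G_{x_*}(z)+o(1)$. By \eqref{energy}, on the event $\sup_{[-S,0]}\|Z_n\|<2e^{\lambda S}$,
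\[
J_S(Z_n)\le2\eta\sup_{\|z\|\le2e^{\lambda S}}|G_{x_*}(z)|+o(1).
\]
Cover this ball with $O(e^{\lambda dS})$ unit balls and apply \eqref{moment} with $p=S$. In the Poisson model, the supremum then has mean at most $C\sqrt S$ for large $n$. By Markov's inequality, Lemma~\ref{lem:transfer}(a), and the portmanteau theorem for open sets,
\[
\P\Big(J_S(Z)>S^{3/4},\ \sup_{[-S,0]}\|Z\|<2e^{\lambda S}\Big)\le CS^{-1/4}.
\]
Since $Y$ is bounded almost surely, we conclude that $J_S(Z)/S\to0$ in probability as $S\to\infty$.

We now compute $J_S(Z)$ directly. Let $\Gamma(s)=\nabla G(e^{-\lambda s}u_*)$. We have $Y'=HY+\Gamma$, and hence $Z'-HZ=\eta_0\Gamma$. Therefore
\[
J_S(Z)=\int_{-S}^0Z'^{\top}(Z'-HZ)=\eta_0\big[G(u_*)-G(e^{\lambda S}u_*)\big]+\eta_0^2\int_{-S}^0\Gamma^\top HY+\eta_0^2\int_{-S}^0\|\Gamma\|^2 .
\]
As $S\to\infty$, the first term is $O_P(1)$ by stationarity, and the second is $O_P(1)$ by \eqref{Ytail}. For the third, apply the proof of Lemma~\ref{lem:max} to the centered field $\|\nabla G\|^2-\E\|\nabla G\|^2$. It shows that the integral over $[-j-1,-j]$ has variance $O(e^{-\lambda j})$, so the third term is $\eta_0^2S\,\E\|\nabla G(0)\|^2+O_P(1)$. Thus
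\[
J_S(Z)/S\to\eta_0^2f(x_*)\int\|\nabla K\|^2>0
\]
in probability, which is a contradiction. \qed

\end{document}
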